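\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\bX}{\bar X}
\newcommand{\bV}{\bar V}
\newcommand{\one}{\mathbf{1}}

\title[A mean field limit below the mesh size]{A deterministic mean field limit for the Vlasov--Poisson system below the mesh size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider particles in $\R^3$ with Coulomb or Newton interaction, smoothed at length $\eta$, whose initial data approximate a smooth density at phase space resolution $h$. We prove convergence to the Vlasov--Poisson system for every such configuration, on any bounded time interval, when $\eta\ge h^\gamma$ and $\gamma<17/14$. For $N$ equal masses this allows the cut-off $N^{-1/5}$, while earlier deterministic results stop at $N^{-1/6}$. The main tool is a sharp incidence estimate for well-spaced curved tubes in $\R^4$.
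\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mean field limit}
We start by recalling the Vlasov--Poisson system. Let $K(x)=\pm x/(4\pi|x|^3)$ on $\R^3$, with either sign. The system is
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int f\,dv.
\end{equation}
We fix a probability density $f_0\in C_c^\infty(\R^6)$. Then \eqref{VP} has a global smooth solution $f_t$, whose support is bounded on bounded time intervals \cite{LiP,Pf}.

The corresponding particle system, with masses $w_i>0$ of sum $1$, is
\begin{equation}\label{ODE}
\dot X_i=V_i,\qquad \dot V_i=\sum_jw_jK^\eta(X_i-X_j),\qquad K^\eta(x)=\eta^{-2}K^1(x/\eta).
\end{equation}
Here $K^1$ is a fixed smooth odd kernel with $K^1-K\in L^1$ and $|\partial^\beta K^1(x)|\le C_\beta(1+|x|)^{-2-|\beta|}$ for all $\beta$. An example is the Plummer kernel $\pm x/(4\pi(1+|x|^2)^{3/2})$. Put $\mu_t=\sum_iw_i\delta_{(X_i(t),V_i(t))}$. The deterministic mean field problem asks whether $\mu_t$ stays close to $f_t$ for \emph{every} $\mu_0$ close to $f_0$. We measure the initial closeness as follows.

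\begin{definition}[$h$-approximation]\label{approx}
Fix a constant $C_0$ and a cube $\Omega\subset\R^6$ with the support of $f_0$ in its interior. We call $\mu_0=\sum_iw_i\delta_{z_i}$, $z_i\in\Omega$, an $h$-approximation of $f_0$ if for all $\varphi\in C^1(\R^6)$,
\begin{equation}\label{happrox}
\Big|\int\varphi\,d\mu_0-\int\varphi f_0\Big|\le C_0h\int_\Omega\sup_{B(z,h)}|\nabla\varphi|\,dz.
\end{equation}
\end{definition}

This holds whenever the Wasserstein distance $W_\infty(\mu_0,f_0)$ is at most $h$. In particular it covers the usual mesh initialization, with each particle placed anywhere in its cell. With $N$ equal masses one can take $h\sim N^{-1/6}$ (see Section \ref{exsec}).

For Lipschitz forces the problem was solved by Braun and Hepp \cite{BH} and Dobrushin \cite{Do}. For the Coulomb force, the convergence theory of particle methods \cite{GV,Wo} takes $\eta$ large compared with the mesh size $h$, so that the smoothed particles overlap. The cost of this requirement is discussed in \cite{CP}. Hauray and Jabin \cite{HJ1,HJ2} treated forces $|x|^{-\alpha}$ with $\alpha<1$ without cut-off. For $1\le\alpha<2$ they allow $\eta=N^{-\beta}$ with $\beta<\frac16\min(\frac1{\alpha-1},\frac5\alpha)$, and this bound tends to $\frac16$ in the Coulomb limit $\alpha\to2$. At $\alpha=2$, Lazarovici \cite{La} gave a Wasserstein stability argument which allows $\beta<\frac1{15}$. Monokinetic data are a separate case, treated in the appendix of \cite{Se}.

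Much more is known for independent random data. Lazarovici and Pickl \cite{LP} reached $\beta<\frac13$, Gra{\ss} \cite{Gr} reached $\beta<\frac7{18}$, and Feistl-Held and Pickl \cite{FP} reached $\beta<\frac5{12}$. In recent preprints the cut-off is removed, by Duerinckx and Jabin \cite{DJ} in the plane, and by He and Lin \cite{HL1,HL2} in $\R^3$ for short times. These results say nothing about a prescribed configuration, such as a mesh. To our knowledge, the deterministic theory has not gone below $\eta\approx h$, although simulations use smaller cut-offs (see the discussion in \cite{HJ2}).

\begin{question}\label{q}
Is there $\gamma>1$ such that, with $\eta=h^\gamma$, the mean field limit holds for every $h$-approximation of $f_0$?
\end{question}

Our main result answers this question.

\begin{theorem}\label{main}
Let $1\le\gamma<\frac{17}{14}$ and $T>0$. There is a constant $C$ such that for all small enough $h$, all $\eta\in[h^\gamma,h]$ and every $h$-approximation $\mu_0$ of $f_0$,
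\[
\sup_{0\le t\le T}W_1(\mu_t,f_t)\le h\exp\big(C\sqrt{\log(1/h)}\big).
\]
\end{theorem}

\begin{cor}
Let $\frac16\le\beta<\frac{17}{84}$, for instance $\beta=\frac15$. For $N$ equal masses and $\eta=N^{-\beta}$, every $O(N^{-1/6})$-approximation of $f_0$ satisfies $W_1(\mu_t,f_t)\le N^{-1/6+o(1)}$ uniformly on $[0,T]$.
\end{cor}

\begin{remark}
The rate is optimal up to the subpolynomial factor, since $N$ atoms are at distance $\gtrsim N^{-1/6}$ from a bounded density. We do not claim that the exponent $\frac{17}{14}$ is optimal. We show in Section \ref{exsec} that the theorem is false for $\gamma=3$, and the range in between remains open. Unlike \cite{HJ2}, we need $f_0$ to be smooth.
\end{remark}

\subsection{Incidence estimate}
The $r$-neighborhood of a trajectory is a curved tube in space-time, and two particles have a close encounter when their tubes meet. We now state the estimates that count these encounters. In them $E$ can be any continuous field on $[0,T]\times\R^3$ which is bounded together with its first two derivatives in $x$. The characteristic starting at $z_i\in\R^6$ is denoted by $(\bX_i,\bV_i)$, so $\dot\bX_i=\bV_i$ and $\dot\bV_i=E(t,\bX_i)$.

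\begin{definition}[Spaced families]
Let $0<\De\le\frac12$. A $\De$-path over $z_i$ is a curve $X_i:[0,T]\to\R^3$ such that $X_i-\bX_i$ is bounded by $\De$ and is $\De$-Lipschitz. A finite family of $\De$-paths with weights $w_i>0$ is $\De$-spaced if the $z_i$ lie in a fixed bounded set and $\sum_{z_i\in B}w_i\lesssim\De^6$ for every $\De$-ball $B$. Its mass is $m=\sum_iw_i$.
\end{definition}

\begin{theorem}\label{pairs}
For a $\De$-spaced family of mass $m$ and all $r,\e>0$,
\[
\int_0^T\sum_{i,j}w_iw_j\one_{\{|X_i(t)-X_j(t)|\le r\}}\,dt\lesssim_\e\De^{-\e}m\,(r^3+\De^3r+\De^6).
\]
\end{theorem}

We will use the following version. It gains a factor $r$ in the first term, and it lets each path be switched on and off.

\begin{theorem}\label{fourier}
Take a $\De$-spaced family of mass $m$ and arbitrary intervals $I_i\subset[0,T]$. Put $\nu_t=\sum_iw_i\one_{I_i}(t)\delta_{X_i(t)}$. Then for $0<r\le1$ and $\e>0$,
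\[
\int_0^T\int_{\frac1{2r}\le|\xi|\le\frac1r}|\widehat{\nu_t}(\xi)|^2\,d\xi\,dt\lesssim_\e\De^{-\e}m\,\Lambda_\De(r),\qquad
\Lambda_\De(r):=r+\frac{\De^3}{r^2}+\frac{\De^6}{r^3}.
\]
\end{theorem}

\begin{remark}
Guth, Solomon and Wang \cite{GSW} proved sharp incidence bounds for straight well-spaced tubes in $\R^2$ and $\R^3$. We use their scheme, which alternates a high--low frequency decomposition with a thickening of the tubes. It is essential for us that the bounds are linear in $m$, because we apply them to small exceptional families. Planar bounds with this feature were proved by Fu, Gan and Ren \cite{FGR}.
\end{remark}

The paper is organized as follows. Section \ref{exsec} contains examples. Section \ref{geosec} gives two geometric facts about $\De$-paths. We prove Theorems \ref{pairs} and \ref{fourier} in Section \ref{incsec}, and Theorem \ref{main} in Section \ref{mainsec}.

\medskip
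\noindent{\bf Notation.} We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the fixed data ($T,E,f_0,K^1,\Omega,C_0$ and the spacing constants). We write $A\sim B$ if also $B\lesssim A$. The mass of a set of indices is the sum of their weights, and $\|\cdot\|$ is the $L^2(\R^6)$ norm.

\section{Examples}\label{exsec}

\subsection{Examples of $h$-approximations}
If $W_\infty(\mu_0,f_0)\le h$, the mean value theorem gives \eqref{happrox} with $C_0=\|f_0\|_\infty$.

For equal masses, divide $\Omega$ dyadically down to cubes of diameter $h\sim N^{-1/6}$. List the smallest cubes so that those inside any dyadic cube are consecutive. Let $F_j$ be the $f_0$-mass of the first $j$ of them, and put $\lfloor NF_j\rfloor-\lfloor NF_{j-1}\rfloor$ particles anywhere in the $j$-th. Then $\omega=\mu_0-f_0$ satisfies $|\omega(Q)|\le1/N$ for every dyadic cube $Q$. Let $\varphi_Q$ be the mean of $\varphi$ on $Q$ and $Q^+$ the parent of $Q$. We have
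\[
\int\varphi\,d\omega=\sum_{Q\text{ smallest}}\int_Q(\varphi-\varphi_Q)\,d\omega+\sum_{Q\ne\Omega}\omega(Q)(\varphi_Q-\varphi_{Q^+}).
\]
The first sum obeys \eqref{happrox} because $|\omega|(Q)\lesssim h^6$. By the Poincar\'e inequality, the cubes of side $\ell$ contribute $O(h^6\ell^{-5}\int_\Omega|\nabla\varphi|)$ to the second sum. Summing over dyadic $\ell\gtrsim h$ gives \eqref{happrox}.

\subsection{Sharp examples for the incidence estimate}\label{sharp}
Let $E=0$ and $T=1$. Take the lines $x+tv$ with $(x,v)\in(\De\mathbb Z)^6\cap[-1,1]^6$, each of weight $\De^6$. For $r\le1$, all three terms of Theorem \ref{pairs} occur. The term $r^3$ is forced by Cauchy--Schwarz. The pairs with the same $x$ have total weight $\sim\De^3$ and stay $r$-close for a time $\gtrsim r$. The pairs $i=j$ give $\De^6$.

A single path can have far more encounters than the average. The lines that come within $\De$ of the origin during $[\frac14,\frac34]$ have mass $\sim\De^2$. Translate each of them by at most $\De$ so that it hits the origin. The family is still $\De$-spaced, and now
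\begin{equation}\label{brush}
\sum_jw_j\,|\{t:|X_j(t)|\le r\}|\gtrsim\De^2r\qquad(r\le\De).
\end{equation}

\subsection{Failure for $\gamma=3$}
Take the repulsive Plummer kernel, $\eta=h^3$, and $f_0$ even in $v_1$. Use the grid in $\R^6$ of side $h/3$ with a vertex at the origin. For each cell $Q\times Q'$, take a particle of mass $\int_{Q\times Q'}f_0$. Its velocity $v$ is the center of $Q'$, and its position is $x_Q+\operatorname{sgn}(v_1)\eta e_1$, where $x_Q$ is the center of $Q$. Then $W_\infty(\mu_0,f_0)\le h$. The particles in $Q$ form two groups of mass $M_Q/2$, where $M_Q\lesssim\eta$.

Let $c>0$ be a small constant. As long as all displacements are at most $\eta$, the accelerations are $O(1/\eta)$. So on $[0,c\eta]$ the speeds are $O(1)$ and the displacements are $O(c\eta)$. On this interval a particle from $Q$ satisfies
\[
\operatorname{sgn}(v_1)\,\dot V_i\cdot e_1=\frac{M_Q}{2\eta^2}\big(K^1(2e_1)\cdot e_1+O(c)\big)+O(1),
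\]
where $O(1)$ accounts for the other cubes. Since $\sum_QM_Q^2\gtrsim h^3=\eta$, the integral $\int|v_1|\,d\mu_t$ increases by $\gtrsim c$ on $[0,c\eta]$. But $\int|v_1|f_t$ changes by $O(\eta)$. Hence $\sup_tW_1(\mu_t,f_t)$ does not tend to zero.

\section{Geometry of the paths}\label{geosec}
Let $\Phi_{t,s}$ be the characteristic flow from time $s$ to time $t$. It preserves Lebesgue measure, and its first and second derivatives are bounded. For a $\De$-spaced family, the velocities $\bV_j$ are bounded. Covering by $\De$-balls and pulling back by the flow, we get for all $t,x,v,r,\theta$,
\begin{equation}\label{spacing}
\sum_{|X_j(t)-x|\le r,\ |\bV_j(t)-v|\le\theta}w_j\lesssim(r+\De)^3(\theta+\De)^3,\qquad
\sum_{|X_j(t)-x|\le r}w_j\lesssim(r+\De)^3.
\end{equation}

The first lemma says that transversal paths cross only $O(1)$ times, so that their encounters can be thickened.

\begin{lemma}\label{cross}
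Let $X_i,X_j$ be $\De$-paths and $u=\bV_i-\bV_j$. If $r\le R\le\De$ and $8\De\le\theta'\le\theta\le\infty$, then
\[
|\{t:|X_i-X_j|\le r,\ \theta'\le|u|\le\theta\}|\lesssim\frac rR\,|\{t:|X_i-X_j|\le2R,\ |u|\le2\theta\}|.
\]
\end{lemma}

\begin{proof}
Split $[0,T]$ into $O(1)$ intervals $J$ of small fixed length. Suppose $t_*\in J$ belongs to the set on the left, and let $U=|u(t_*)|$. At time $t_*$ we have $|\bX_i-\bX_j|\le3\De\le U$. Hence $|\bX_i-\bX_j|\lesssim U$ and $|\dot u|\lesssim U$ at all times. If $J$ is short enough, then $|u-u(t_*)|\le U/4$ on $J$. So the derivative of $X_i-X_j$ is within $U/4+2\De\le U/2$ of $u(t_*)$ on $J$. Therefore the left set meets $J$ in measure at most $4r/U$. The right set meets $J$ in measure at least $\min(R/(2U),|J|/2)\gtrsim R/U$.
\end{proof}

The second lemma uses that two points determine a line, as in Drury's X-ray estimate \cite{Dr}. It needs no information about the motion of the sources.

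\begin{lemma}\label{twopoint}
Let $\nu_t$ be a measurable family of positive measures on $\R^3$ of mass at most $M$. In a $\De$-spaced family, the indices $i$ with $\int_0^T\nu_t(B(X_i(t),r))\,dt\ge\lambda$ have mass
\[
\lesssim(r+\De)^3\big(r^3(M/\lambda)^4+\De^3(M/\lambda)^2\big).
\]
For $r\ge\De$ this mass is $\lesssim r^6(M/\lambda)^4$.
\end{lemma}

\begin{proof}
We may assume $M=1$. Put $p_i(t)=\nu_t(B(X_i(t),r))\le1$. Split $[0,T]$ into $O(1)$ short intervals $J$. It suffices to treat, for one $J$, the indices with $\int_Jp_i\ge\lambda'$, where $\lambda'\sim\lambda$. For them,
\begin{equation}\label{lowerpair}
\iint_{t,t'\in J,\ |t-t'|\ge\lambda'/4}p_i(t)p_i(t')\,dt\,dt'\ge\lambda'^2/2.
\end{equation}
Fix $t,t'\in J$ and $y,y'\in\R^3$. Suppose that $X_i$ and $X_j$ both lie in $B(y,r)$ at time $t$ and in $B(y',r)$ at time $t'$. Put $U=|\bV_i(t)-\bV_j(t)|$. Expanding $X_i-X_j$ between $t$ and $t'$ gives
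\[
|t-t'|\,U\le4r+2\De|t-t'|+C|t-t'|^2(r+\De+U).
\]
Since $J$ is short, $U\lesssim r/|t-t'|+\De$. Apply \eqref{spacing} and integrate in $d\nu_t(y)\,d\nu_{t'}(y')$ to get
\[
\sum_iw_ip_i(t)p_i(t')\lesssim(r+\De)^3\big(r^3|t-t'|^{-3}+\De^3\big).
\]
The integral of this over $|t-t'|\ge\lambda'/4$ is $\lesssim(r+\De)^3(r^3\lambda^{-2}+\De^3)$. Comparing with \eqref{lowerpair} proves the first bound. The second follows because there are no such indices if $\lambda>T$.
\end{proof}

\section{Proof of Theorems \ref{pairs} and \ref{fourier}}\label{incsec}
Fix a $\De$-spaced family of mass $m$. In this section $L=1+\log(1/\De)$. Define
\[
P(r,\theta)=\int_0^T\sum_{i,j}w_iw_j\one_{\{|X_i-X_j|\le r,\ |\bV_i-\bV_j|\le\theta\}}\,dt,\qquad G(r,\theta)=\frac{P(r,\theta)}{(r\theta)^3},
\]
and $\omega_t=\sum_iw_i\delta_{(X_i(t),\bV_i(t))}$. The quantity $P$ is comparable to the time integral of $\sum_Q\omega_t(Q)^2$ over a grid of boxes $Q$ with sides $r$ in $x$ and $\theta$ in $v$. So $P(2r,2\theta)\lesssim P(r,\theta)$. By \eqref{spacing}, $G(r,\theta)\lesssim m$ when $r,\theta\ge\De$.

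Fix a smooth even $\kappa\ge0$ on $\R^3$ with integral $1$, supported in $B(0,\frac1{100})$. Then $\hat\kappa\ge\frac12$ on the unit ball. Put $\kappa_r=r^{-3}\kappa(\cdot/r)$. We have
\begin{equation}\label{Gfourier}
G(r,\theta)\sim\int_0^T\int_{|\xi|\le1/r,\ |\zeta|\le1/\theta}|\widehat{\omega_t}(\xi,\zeta)|^2\,d\xi\,d\zeta\,dt.
\end{equation}
Indeed, the right side is $\lesssim\int\|\omega_t*(\kappa_r\otimes\kappa_\theta)\|^2dt\lesssim G(r,\theta)$. For the converse, bound the indicator in $P$ by $16\,\hat\kappa(\frac{X_i-X_j}r)^2\hat\kappa(\frac{\bV_i-\bV_j}\theta)^2$ and use Fourier inversion.

\subsection{Two lemmas}
For $0<r,\theta\le1$, let $A=A_{r,\theta}$ be convolution on $\R^6$ with $(r\nabla\kappa_r)\otimes\kappa_\theta$. The first lemma is a localized velocity averaging lemma in the spirit of \cite{GLPS,GG}.

\begin{lemma}\label{averaging}
There is $t_0\in(0,T]$ with the following property. Let $J\subset[0,T]$ be an interval with $|J|\le t_0$, and let $g$ be a compactly supported Lipschitz solution of $(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)g=S$ on $J\times\R^6$. Then
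\[
\int_J\|Ag\|^2dt\lesssim\frac r\theta\log\Big(2+\frac{\theta|J|}r\Big)\int_J\big(|J|^{-1}\|g\|^2+|J|\,\|S\|^2\big)dt.
\]
\end{lemma}

\begin{proof}
We treat one component of $A$, say the first. The operator $U(t,s)g=g\circ\Phi_{s,t}$ is unitary. We claim that for $|t-s|\le t_0$,
\begin{equation}\label{TT}
\|AU(t,s)A^*\|_{L^2\to L^2}\lesssim\min\Big(1,\frac r{\theta|t-s|}\Big).
\end{equation}
The bound by $1$ is clear. For test functions $\phi,\psi$, write $A^*\phi=r\partial_{x_1}p$ and $A^*\psi=q$, where
\[
\|p\|+\theta\|\nabla_vp\|\lesssim\|\phi\|,\qquad\|q\|+\theta\|\nabla_vq\|\lesssim\|\psi\|.
\]
Let $\Phi=\Phi_{s,t}=(X,V)$. The variational equations give $\partial_vX=(s-t)I+O(|t-s|^3)$ and $\partial_v^2X=O(|t-s|^4)$. So for small $t_0$ the matrix $B=(s-t)(\partial_vX)^{-\top}$ and its $v$-derivatives of first order are bounded. By the chain rule,
\[
(\nabla_xp)\circ\Phi=\frac B{s-t}\Big(\nabla_v(p\circ\Phi)-(\partial_vV)^\top(\nabla_vp)\circ\Phi\Big).
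\]
Insert this in $\int r(\partial_{x_1}p)\circ\Phi\cdot q$ and integrate the first term by parts in $v$. This bounds the integral by $Cr\theta^{-1}|t-s|^{-1}\|\phi\|\|\psi\|$, and proves \eqref{TT}.

By $TT^*$ and Schur's test, \eqref{TT} gives
\[
\int_J\|AU(t,s)\phi\|^2dt\lesssim\frac r\theta\log\Big(2+\frac{\theta|J|}r\Big)\|\phi\|^2\qquad(s\in J).
\]
Apply this and Minkowski's inequality to $g(t)=U(t,s)g(s)+\int_s^tU(t,t')S(t')\,dt'$, and average over $s\in J$.
\end{proof}

The second lemma is the high--low inequality.

\begin{lemma}\label{highlow}
Let $\max(r,\De)\le\theta'\le\theta\le1$ and $g=\omega_t*(\kappa_r\otimes\kappa_{\theta'})$. Then
\begin{equation}\label{high}
\int_0^T\|A_{r,\theta}\,g\|^2dt\lesssim L\,\frac{\theta'}\theta\,G(r,\theta').
\end{equation}
If $r\le\De$, then, with $\ell$ running over the numbers $r,2r,4r,\dots$ that are at most $\De$,
\begin{equation}\label{hl}
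G(r,\theta)\lesssim m+L\,\frac{\theta'}\theta\sum_\ell G(\ell,\theta').
\end{equation}
\end{lemma}

\begin{proof}
The transport operator applied to $\kappa_r(x-X_i)\kappa_{\theta'}(v-\bV_i)$ gives
\[
(v-\dot X_i)\cdot\nabla\kappa_r(x-X_i)\,\kappa_{\theta'}(v-\bV_i)+\kappa_r(x-X_i)\big(E(t,x)-E(t,\bX_i)\big)\cdot\nabla\kappa_{\theta'}(v-\bV_i).
\]
On the support, $|v-\dot X_i|\le2\theta'$ and $|E(t,x)-E(t,\bX_i)|\lesssim r+\De\lesssim\theta'$. Hence
\[
|g|+\frac r{\theta'}|S|\lesssim(r\theta')^{-3}\sum_iw_i\one_{\{|x-X_i|\le r/2,\ |v-\bV_i|\le\theta'/2\}}.
\]
The squared norm of the right side in $L^2([0,T]\times\R^6)$ is $\lesssim G(r,\theta')$. Now \eqref{high} follows from Lemma \ref{averaging}, applied on intervals of length $\sim r/\theta'$ and at most $t_0$.

For \eqref{hl}, split the integral in \eqref{Gfourier} into the shells $\frac1{2\ell}<|\xi|\le\frac1\ell$ and a remaining ball inside $\{|\xi|\le1/\De\}$. The ball contributes $\lesssim G(\De,\theta)\lesssim m$. On a shell, with $|\zeta|\le1/\theta$, the multiplier $\ell\xi\,\hat\kappa(\ell\xi)^2\hat\kappa(\theta\zeta)\hat\kappa(\theta'\zeta)$ has size $\gtrsim1$. So \eqref{high}, with $\ell$ in place of $r$, bounds the contribution of the shell.
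\end{proof}

\subsection{Proof of Theorem \ref{pairs}}
We prove a statement that is localized in velocity. Since velocities are bounded and $P$ is doubling, the case $\theta=1$ gives Theorem \ref{pairs}.

\begin{prop}\label{local}
For all $r,\e>0$ and $\De\le\theta\le1$,
\begin{equation}\label{localest}
P(r,\theta)\lesssim_\e\De^{-\e}m\,(r^3\theta^3+\De^3r\theta^2+\De^6).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{spacing} we may assume $r\le\De$ and $\De^{\e}\le\frac18$. Put
\[
\theta_k=\De^{1-4^k\e},\qquad\text{so that}\qquad\theta_{k+1}=\theta_k^4/\De^3.
\]
Let $H_k$ be the best constant, in place of $C_\e\De^{-\e}$, for which \eqref{localest} holds for all $r\le\De$ and $\De\le\theta\le\min(\theta_k,1)$. By \eqref{spacing}, $H_0\lesssim\De^{-3\e}$. We show that $H_{k+1}\lesssim L^2(1+H_k)$. Since $\theta_k\ge1$ after $O_\e(1)$ steps and $\e$ is arbitrary, this proves the proposition.

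Let $\theta_k<\theta\le\min(\theta_{k+1},1)$. Put $\theta'=\theta_k$ and $R=\De^3/\theta'^2$, so $\De^3\le R\le\De$.

\emph{Case 1: $R\le r\le\De$.} For $\ell\ge R$ we have $\De^6\le\De^3\ell\theta'^2$. So for $r\le\ell\le\De$,
\[
G(\ell,\theta')\lesssim H_km\Big(1+\frac{\De^3}{r^2\theta'}\Big).
\]
The sum in \eqref{hl} has $O(L)$ terms. Hence
\begin{equation}\label{case1}
P(r,\theta)\lesssim L^2(1+H_k)\,m\,(r^3\theta^3+\De^3r\theta^2).
\end{equation}

\emph{Case 2: $r<R$.} Lemma \ref{cross} and the doubling property give
\[
P(r,\theta)\lesssim P(r,\theta')+\frac rR\,P(R,\theta).
\]
The first term is controlled by $H_k$. Since $R^2\theta\le\De^6\theta_k^{-4}\theta_{k+1}=\De^3$, estimate \eqref{case1} at scale $R$ bounds the second term by $CL^2(1+H_k)\,m\,\De^3r\theta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{fourier}}
Suppose first that all $I_i=[0,T]$. Use \eqref{high} with $\theta=1$. We have $\int A_{r,1}g\,dv=r\nabla\kappa_r*\kappa_r*\nu_t$, and $A_{r,1}g$ has bounded support in $v$. By Cauchy--Schwarz and Plancherel, the left side in the theorem is $\lesssim L\theta'G(r,\theta')$ for any $\theta'\in[\max(r,\De),1]$.

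If $r\ge\De$, take $\theta'=r$ to get $O(Lmr)$. If $r<\De$, take $\theta'=\min(1,(\De^3/r)^{1/2})$. Then $\De\le\theta'\le\De^3/r^2$, and Proposition \ref{local} gives
\[
\theta'G(r,\theta')\lesssim_\e\De^{-\e}m\Big(\theta'+\frac{\De^3}{r^2}+\frac{\De^6}{r^3\theta'^2}\Big)\lesssim\De^{-\e}m\,\Lambda_\De(r).
\]

For general $I_i$ we use the Rademacher--Menshov decomposition. Choose $n\lesssim L$ with $2^{-n}\sim\De^6$. Up to endpoints, $I_i$ is a disjoint union of dyadic subintervals of $[0,T]$, at most two from each generation $0,\dots,n$, and of at most two remainders, each inside an interval of generation $n$. This splits $\nu_t$ into $n+2$ parts.

Fix a generation. For $J$ in it, let $m_J$ be the mass of the indices whose decomposition uses $J$. Then $\sum_Jm_J\le2m$. On $J$, this part of $\nu_t$ is the full density of a $\De$-spaced family of mass $m_J$. By the case already proved, the generation contributes $\lesssim_\e\De^{-\e}m\Lambda_\De(r)$. For the remainders, define $m_J$ in the same way and bound the Fourier transform by $m_J\lesssim1$. They contribute $\lesssim\De^6r^{-3}m$. The triangle inequality costs a factor $(n+2)^2$, which is absorbed in $\De^{-\e}$. \qed

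\section{Proof of Theorem \ref{main}}\label{mainsec}
From now on $E$ is the field of \eqref{VP}, $(X_i,V_i)$ solves \eqref{ODE}, and $(\bX_i,\bV_i)$ is the characteristic with the same initial point $z_i$. In this section $L=\log(1/h)$, $h$ is small, and $A\lessapprox B$ means $A\le C_\delta h^{-\delta}B$ for every $\delta>0$.

\subsection{Why a uniform bound fails}
One would like to keep every particle within about $h$ of its characteristic, as in \cite{HJ2}. The configuration \eqref{brush} shows the obstacle. A force of size $\eta^{-2}$ acting in those encounters gives an impulse of size $h^2/\eta$, which exceeds $h$ as soon as $\eta<h$.

We therefore allow some particles to deviate. Up to small powers of $h$, there will be three levels:
\[
\begin{array}{c|ccc}
\text{level}&0&1&2\\ \hline
\text{deviation}&h&h^2/\eta&\text{large}\\
\text{mass}&1&h^4/\eta^2&h^{12}/\eta^8
\end{array}
\]
The two small masses come from Theorem \ref{fourier}. Lemma \ref{twopoint} shows that level $2$ cannot feed its own growth if $h^{34}\ll\eta^{28}$, and this gives the exponent $\frac{17}{14}$. Classes of particles with different tolerances appear in \cite{Gr,FP}, where they are defined from the random initial data. Ours are defined by exit times. The different weights on position and velocity below come from \cite{LP}.

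\subsection{Preparations}
Let $\chi$ be a smooth radial cutoff, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Let $r$ run over the numbers $\eta,2\eta,4\eta,\dots$ that are at most $1$. Put $K_r=K^\eta\chi(\cdot/r)$ for $r=\eta$, and $K_r=K^\eta(\chi(\cdot/r)-\chi(2\cdot/r))$ otherwise. Then $K^\eta=\sum_rK_r+K_\infty$, where $K_\infty$ and $\nabla K_\infty$ are $O(1)$. Each $K_r$ is odd, is supported in $B(0,2r)$, and satisfies $|\partial^\beta K_r|\lesssim_\beta r^{-2-|\beta|}$.

Testing \eqref{happrox} with a bump function gives $\mu_0(B(z,R))\lesssim R^6$ for $R\ge h$. So for $\De\ge h$, any family of $\De$-paths over some of the $z_i$, with weights $w_i$, is $\De$-spaced.

Next test \eqref{happrox} with $K_r(x-\cdot)$ composed with the flow, where $r\ge h$. The supremum in \eqref{happrox} is $O(r^{-3})$, and it vanishes outside a subset of $\Omega$ of measure $O(r^3)$. Thus
\begin{equation}\label{consistent}
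\Big|\sum_jw_jK_r(x-\bX_j(t))-K_r*\rho_t(x)\Big|\lesssim h\qquad(r\ge h).
\end{equation}
The same bound holds for $K_\infty$. Similarly, $W_1(\sum_jw_j\delta_{(\bX_j(t),\bV_j(t))},f_t)\lesssim h$.

Theorem \ref{fourier} enters through the following lemma.

\begin{lemma}\label{impulse}
Let $h\le\De,\De'\le\frac12$. Let $\nu'_t$ come from a $\De'$-spaced family of mass $m'$ as in Theorem \ref{fourier}. In a $\De$-spaced family of paths $Y_i$ with intervals $I_i$, the indices with $|\int_{I_i}K_r*\nu'_t(Y_i(t))\,dt|\ge\lambda$ have mass
\[
\lessapprox\lambda^{-2}r^2\Lambda_\De(r)\Lambda_{\De'}(r)\,m'.
\]
\end{lemma}

\begin{proof}
After splitting into six classes, we may assume that a fixed component of the integral has a fixed sign and size at least $\lambda/2$. Let $m$ be the mass of this class, and let $\nu_t$ be its density as in Theorem \ref{fourier}. Then
\[
\lambda m\lesssim\int_0^T\int|\widehat{K_r}|\,|\widehat{\nu_t}|\,|\widehat{\nu'_t}|\,d\xi\,dt,\qquad|\widehat{K_r}(\xi)|\lesssim r\min\big(r|\xi|,(r|\xi|)^{-4}\big).
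\]
On each dyadic shell $|\xi|\sim1/\ell$ with $\ell\le1$, use Cauchy--Schwarz and Theorem \ref{fourier}. Note that $\Lambda(\ell)\le\max(\ell/r,(r/\ell)^3)\Lambda(r)$ for both $\Lambda_\De$ and $\Lambda_{\De'}$. The region $|\xi|\le1$ contributes $O(r^2mm')$. Altogether,
\[
\lambda m\lessapprox r\big(mm'\Lambda_\De(r)\Lambda_{\De'}(r)\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Exit times}
Write $\eta=h^{1+b}$, so $0\le b\le\gamma-1<\frac3{14}$. Fix $0<\e\le\frac1{100}$ with $18\e\le6-28(\gamma-1)$. Put
\[
h_0=h,\qquad h_1=h^{1-b-\e},\qquad M_0=h^{2-2b-\e},\qquad M_1=h^{4-8b-6\e}.
\]
Note that $M_1\le M_0\le h$.

Let $c$ be a small constant, $n=\lceil T\sqrt L/c\rceil$ and $\tau=T/n$. Put $J_k=((k-1)\tau,k\tau]$ for $1\le k\le n$, and
\[
d_i(t)=|X_i(t)-\bX_i(t)|+\tau|V_i(t)-\bV_i(t)|.
\]
For $a\in\{0,1\}$, let $\sigma_i^a$ be the first time at which $d_i$ reaches the threshold that equals $10^kh_a$ on $J_k$. Set $\sigma_i^a=\infty$ if there is no such time. Then $\sigma_i^0\le\sigma_i^1$. Particle $i$ has \emph{level} $0$ before $\sigma_i^0$, level $1$ on $[\sigma_i^0,\sigma_i^1)$, and level $2$ afterwards.

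Put $\De_a=10^nh_a/\tau\lessapprox h_a$. Freezing $X_i-\bX_i$ at time $\sigma_i^a$ gives a $\De_a$-path $X_i^a$, which agrees with $X_i$ up to that time. We have $\De_1^3\le\eta$ and $2\De_0\le\De_1\le h^{3/5}$. In particular,
\begin{equation}\label{Lam}
\Lambda_{\De_a}(r)\lessapprox r+h_a^3r^{-2}\qquad(r\ge\eta).
\end{equation}

\begin{prop}\label{exits}
For $a=0,1$, the particles with $\sigma_i^a\le T$ have mass at most $M_a$.
\end{prop}

Suppose not. Let $T^*\le T$ be the first time at which, for some $a$, the particles with $\sigma_i^a\le T^*$ have mass greater than $M_a$. There are finitely many particles, so for both values of $a$,
\begin{equation}\label{boot}
\sum_{\sigma_j^a<T^*}w_j\le M_a.
\end{equation}
Fix $a$ and $k$, and put $D=10^kh_a$. We will show that the particles with $\sigma_i^a\in J_k$ and $\sigma_i^a\le T^*$ have mass $\lessapprox h^\e M_a$. Summing over the $O(\sqrt L)$ values of $k$ then contradicts the choice of $T^*$.

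\subsection{The force on an exiting particle}
Let $i$ be such a particle, and put $t_k=(k-1)\tau$. Then $d_i(t_k)\le D/10$ and
\[
D=d_i(\sigma_i^a)\le2d_i(t_k)+2\tau\max_{t_k\le t\le\sigma_i^a}\Big|\int_{t_k}^t(\dot V_i-\dot\bV_i)\Big|.
\]
So there is an interval $I_i\subset[t_k,\sigma_i^a]$ with
\begin{equation}\label{kick}
\Big|\int_{I_i}(\dot V_i-\dot\bV_i)\,dt\Big|\ge\frac{2D}{5\tau}.
\end{equation}
For $t$ in the interior of $I_i$, we claim that
\begin{align}
\dot V_i-\dot\bV_i=O(LD)&+\sum_{r<D}\sum_jw_jK_r(X_i-X_j)\notag\\
&+\sum_{r\ge D}\ \sum_{j:\,\sigma_j^a\le t}w_j\big(K_r(X_i-X_j)-K_r(X_i-\bX_j)\big).\label{force}
\end{align}
Indeed, $E(t,X_i)-E(t,\bX_i)=O(D)$ and $(K^\eta-K)*\rho_t=O(\eta)$. For $r<D$ we have $K_r*\rho_t=O(r)$, and these errors sum to $O(D)$. For each of the $O(L)$ scales $r\ge D$, we replace $K_r*\rho_t$ by a sum over characteristics using \eqref{consistent}. The particles with $\sigma_j^a>t$ satisfy $|X_j-\bX_j|\le D$, so they contribute
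\[
\lesssim Dr^{-3}\sum_{|\bX_j-X_i|\le3r}w_j\lesssim D.
\]
Finally, $K_\infty$ contributes $O(h+D+M_a)=O(D)$ by \eqref{boot}. This proves \eqref{force}. The constant in $O(LD)$ does not depend on $c$, and $\tau^2L\le c^2$. So we can fix $c$ such that the integral of this term over $I_i$ is at most $D/(10\tau)$.

When $a=1$, we can also discard the sources of level $0$. They occur only for $r<D$. By \eqref{spacing}, the scales $r\ge\De_0$ contribute $O(D)$. For $r<\De_0$, apply Lemma \ref{cross} to the $\De_1$-paths $X_i^1$ and $X_j^0$, with $R=2\De_0$, $\theta'=8\De_1$ and $\theta=\infty$. Together with \eqref{spacing} for the family $X_j^0$, it gives
\[
\sum_jw_j\,|\{t:|X_i^1-X_j^0|\le2r\}|\lesssim\De_0^3\De_1^3+\frac r{\De_0}\De_0^3.
\]
So these scales contribute $\lesssim\De_0^3\De_1^3\eta^{-2}+\De_0^2\eta^{-1}\lessapprox h^\e h_1$ to the integral. Since $\tau\to0$, the sources of level $0$ contribute at most $D/(10\tau)$ in total.

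We sort what remains of \eqref{force} by the scale $r$ and by the level of $j$ at time $t$. This gives $O(L)$ terms of the following types.
\begin{enumerate}
\item[I.] ($a=0$) Sources of level $0$, at a scale $r<D$.
\item[II.] ($a=1$) Sources of level $1$, at a scale $r<D$.
\item[III.] ($a=0$) Sources of level $1$, or their characteristics, at a scale $r\le h^{3/5}$.
\item[IV.] ($a=0$) The difference between sources of level $1$ and their characteristics, at a scale $r>h^{3/5}$.
\item[V.] ($a=0,1$) Sources of level $2$, or their characteristics, at any scale.
\end{enumerate}
By \eqref{kick}, the integral over $I_i$ of one of these terms has size at least $\lambda$, where $\lambda\sim h_a/L$. Fix a term, and let $m$ be the mass of the exiting particles for which this happens. It remains to prove $m\lessapprox h^\e M_a$. In every case we test with the $\De_a$-paths $X_i^a$ and the intervals $I_i$, and we switch the sources off at time $T^*$.

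\subsection{Estimates of the five types}
\subsubsection*{Type I}
The sources are the paths $X_j^0$ on the intervals $[0,\sigma_j^0)$. Since $r\lessapprox h$, Lemma \ref{impulse} and \eqref{Lam} give
\[
m\lessapprox h^{-2}r^2(h^3r^{-2})^2\le h^4\eta^{-2}=h^\e M_0.
\]

\subsubsection*{Type II}
The sources are the paths $X_j^1$ on the intervals $[\sigma_j^0,\sigma_j^1)$. By \eqref{boot} their mass is at most $M_0$. Since $r\lessapprox h_1$, Lemma \ref{impulse} gives
\[
m\lessapprox h_1^{-2}r^2(h_1^3r^{-2})^2M_0\le h_1^4\eta^{-2}M_0=h^\e M_1.
\]

\subsubsection*{Type III}
The sources are the same as in Type II, or the curves $\bX_j$ on the same intervals. Both are $\De_1$-spaced families. For $\eta\le r\le h^{3/5}$, Lemma \ref{impulse} gives
\begin{align*}
m&\lessapprox h^{-2}r^2(r+h^3r^{-2})(r+h_1^3r^{-2})M_0\lesssim h^{-2}\big(r^4+rh_1^3+h^3h_1^3r^{-2}\big)M_0\\
&\le\big(h^{2/5}+h^{8/5-3b-3\e}+h^{2-5b-3\e}\big)M_0\lesssim h^{2/5}M_0.
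\end{align*}

\subsubsection*{Type IV}
Here $r\ge\De_1$, so for a source of level $1$,
\[
|K_r(X_i-X_j)-K_r(X_i-\bX_j)|\lesssim\De_1r^{-3}\one_{\{|X_i-X_j|\le3r\}}.
\]
Apply Lemma \ref{twopoint} with radius $3r$, mass $M_0$ and threshold $\sim\lambda r^3/\De_1$. We get
\[
m\lessapprox r^6\Big(\frac{h_1M_0}{hr^3}\Big)^4\le h^{12/5-10b-7\e}M_0\le h^\e M_0.
\]

\subsubsection*{Type V}
By \eqref{boot} the sources have mass at most $M_1$. Use $|K_r|\lesssim r^{-2}$ and Lemma \ref{twopoint} with radius $2r$ and threshold $\sim\lambda r^2$. For $r\le\De_a$ this gives $m\lessapprox M_1^4h_a^{-1}r^{-5}+M_1^2h_a^4r^{-4}$. For $r\ge\De_a$ it gives $m\lessapprox M_1^4h_a^{-4}r^{-2}\le M_1^4h_a^{-6}$. Since $r\ge\eta$ and $h_a\ge\eta$, in both ranges
\begin{equation}\label{top}
m\lessapprox\frac{M_1^4}{h_a\eta^5}+\frac{M_1^2h_a^4}{\eta^4}.
\end{equation}
For $a=1$ the right side equals
\[
\big(h^{6-28b-17\e}+h^{4-16b-10\e}\big)M_1\le2h^\e M_1
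\]
by the choice of $\e$. For $a=0$ it is at most $h_1/h$ times this, so it is at most $2h^{-b}M_1=2h^{2-7b-5\e}M_0\le2h^\e M_0$.

This proves Proposition \ref{exits}. \qed

\subsection{End of the proof}
By Proposition \ref{exits}, outside a set of mass $M_0$, every particle stays within $\De_0=h\exp(O(\sqrt L))$ of its characteristic in phase space.

For the other particles a crude bound is enough. At every time, the particles in a spatial ball of radius $r$ have mass $\lesssim(r+\De_1)^3+M_1$, by \eqref{spacing} and Proposition \ref{exits}. So every particle satisfies
\[
|\dot V_i|\lesssim1+(\De_1^3+M_1)\eta^{-2}\lessapprox1+h^{1-5b-3\e}+h^{2-10b-6\e}.
\]
Both exponents exceed $-0.21$, so all deviations are $O(h^{-1/4})$. Since $M_0h^{-1/4}\le h$, we conclude that
\[
W_1(\mu_t,f_t)\lesssim\De_0+M_0h^{-1/4}+h\le h\exp\big(O(\sqrt L)\big)
\]
for all $t\le T$. This proves Theorem \ref{main}. The corollary follows by choosing $\gamma\in(6\beta,\frac{17}{14})$. \qed

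\end{document}
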